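\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exem}{Example}
\newtheorem{rema}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}^1_+}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\id}{\mathrm{id}}

\title{Closures of $C^1$-conjugacy classes on the interval:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f,g$ be $C^1$-diffeomorphisms of $[0,1]$ with no hyperbolic fixed point in the interior. Farinelli determined, in terms of the signs of $f-\id$ and $g-\id$:
\begin{itemize}
\item when $g$ is the $C^1$-limit of a sequence of conjugates $h_nfh_n^{-1}$;
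\item when $g$ is the $C^1$-limit of $h_tfh_t^{-1}$ for a continuous path $(h_t)$.
\end{itemize}
We give a short, self-contained proof of this theorem. It consists in smoothing a topological semi-conjugacy, which is a convex problem. When there is no interior fixed point, the path $(h_t)$ is given by one explicit formula. We also identify the one case that must be excluded from the original statement.
\end{abstract}

\section{Introduction}

\subsection{Approaching a diffeomorphism by conjugates of another}

We denote by $\Diff$ the group of increasing $C^1$-diffeomorphisms of $[0,1]$. All conjugates are taken in this group. Its topology is given by the distance $\|Df-Dg\|$, where $\|\cdot\|$ is the uniform norm. A fixed point is \emph{parabolic} if the derivative there is $1$, and \emph{hyperbolic} otherwise.

The derivatives at $0$ and $1$ are continuous conjugacy invariants. A $C^2$-diffeomorphism without interior fixed point also has a Mather invariant, but Bonatti, Crovisier, Vago and Wilkinson \cite{BCVW} showed how to cancel it by a $C^1$-small perturbation. This suggested that the closure of a conjugacy class remembers very little. Farinelli \cite{Fa} confirmed it, in a strong form involving the following notion.

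\begin{defi}
An \emph{isotopy by conjugacy} from $f$ to $g$ is given by a continuous path $(h_t)_{t\in[0,1)}$ in $\Diff$ such that $h_0=\id$ and $h_tfh_t^{-1}\to g$ as $t\to1$.
\end{defi}

Since $\Diff$ is convex, any path can be preceded by a segment starting at $\id$. We may therefore ignore the condition $h_0=\id$.

\begin{theo}[{\cite[Theorem 1]{Fa}}]\label{t.one}
Let $f,g\in\Diff$ satisfy $f>\id$ and $g>\id$ on $(0,1)$. There is an isotopy by conjugacy from $f$ to $g$ if and only if $Df(0)=Dg(0)$ and $Df(1)=Dg(1)$.
\end{theo}

The general result of \cite{Fa} allows any set of parabolic fixed points. It involves the \emph{signature} of $f$, which is the ordered set of maximal blocks on which $f-\id$ does not change sign, each block carrying its sign (Definition~\ref{d.sign}). An \emph{embedding} between such sets is an injective map preserving order and signs. We call the pair $(f,g)$ \emph{exceptional} if $f$ has a parabolic fixed point and $g$ has none.

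\begin{theo}[{cf.\ \cite[Theorem 2]{Fa}}]\label{t.main}
Let $f,g\in\Diff$ have no hyperbolic fixed point in $(0,1)$, and assume $Df(0)=Dg(0)$ and $Df(1)=Dg(1)$. Let $C$ and $C'$ be the signatures of $f$ and $g$. If $(f,g)$ is not exceptional, then:
\begin{enumerate}
\item there is an isotopy by conjugacy from $f$ to $g$ if and only if $C'$ embeds in $C$;
\item some sequence of conjugates of $f$ converges to $g$ if and only if every finite subset of $C'$ embeds in $C$.
\end{enumerate}
If $(f,g)$ is exceptional, no sequence of conjugates of $f$ converges to $g$.
\end{theo}

Exceptional pairs are not excluded in the statement of \cite{Fa}, but they have to be. For such a pair, $0$ and $1$ are hyperbolic and $C'$ is a single block, whose sign is that of $f-\id$ near $0$. So $C'$ embeds in $C$, and both equivalences fail. Theorem~\ref{t.main} thus gives the original statement in every case where it is true.

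\begin{exem}
The maps $f(x)=x+\frac12x(1-x)(1-2x)^2$ and $g(x)=x+\frac12x(1-x)$ have the same derivatives at $0$ and $1$, and each signature is one positive block. They form an exceptional pair, because of the parabolic fixed point $\frac12$ of $f$.
\end{exem}

\subsection{The method, and its relation to earlier work}

The only previous proof of these theorems that we know is the one in \cite{Fa}. It glues the germs of $f$ into $g$ and cancels a relative Mather invariant by three successive perturbations, each of which needs a version with parameters. Theorem~\ref{t.main} is then reached through a chain of intermediate isotopies. Cancellation of the Mather invariant is also the main step in the related density result \cite[Theorem A]{EN}.

For $g=\id$, Navas found a much shorter argument (see \cite{Na}, the appendix of \cite{Fa}, and \cite[\S2.1]{BF}). In that case $\log Dh$ has to be an approximate solution of a linear cohomological equation, and convexity turns sequences of solutions into paths. For a general target, the equation to be solved approximately is
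\begin{equation}\label{e.main}
\frac{D(h\circ f)}{Dh}=Dg\circ h ,
\end{equation}
the left-hand side being $D(hfh^{-1})\circ h$. The term $Dg\circ h$ destroys linearity. Bonatti and Guelman \cite{BG}, who prove the analogous density theorem on the circle by smoothing piecewise affine maps, remark that Navas' argument does not seem to adapt to general targets.

Our observation is that linearity comes back if one \emph{prescribes the limit of $h$}. We choose a topological semi-conjugacy $\varphi$ from $f$ to $g$, replace $Dg\circ h$ by the known function $Dg\circ\varphi$, and look for approximate solutions close to $\varphi$. This requires no Mather invariant, gluing lemma or auxiliary flow, and parameters are handled by a partition of unity.

The use of approximate solutions and of their convexity comes from Navas. The series with weights $\lambda^{|n|}$ in Section~\ref{s.smooth} is a variant of the one in \cite[\S I]{Na}, credited there to Deroin, and is in the spirit of Patterson's construction \cite{Pa}. Applying the Hahn--Banach theorem to cohomological equations is also classical; see the discussion of the work of Moulin Ollagnier and Pinchon in \cite[\S II]{Na}.

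Section~\ref{s.one} proves Theorem~\ref{t.one} by an explicit formula. Sections~\ref{s.smooth} and~\ref{s.gen} contain the whole proof of Theorem~\ref{t.main} and do not depend on Section~\ref{s.one}.

\section{An explicit isotopy: proof of Theorem~\ref{t.one}}\label{s.one}

The condition on the derivatives is clearly necessary, so assume that it holds. Fix $x_0\in(0,1)$. Take a $C^1$-diffeomorphism $\varphi\colon[x_0,f(x_0)]\to[x_0,g(x_0)]$ equal to $\id$ near $x_0$ and to $gf^{-1}$ near $f(x_0)$, and extend it by the relation $\varphi f=g\varphi$. This gives a homeomorphism of $[0,1]$ which is a $C^1$-diffeomorphism of $(0,1)$. In the same way, take a homeomorphism $\tau\colon(0,1)\to\R$ with $\tau\circ f=\tau+1$.

Put $u=\log D\varphi$. The function
\[ v=u\circ f-u=\log Dg\circ\varphi-\log Df \]
tends to $0$ at both endpoints. Summing it along the orbits of the points of $[x_0,f(x_0)]$ gives
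\begin{equation}\label{e.ces}
\max_{|\tau|\le T}|u|=o(T)\qquad(T\to\infty).
\end{equation}
Let $\chi\colon\R\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For $t\ge1$, set
\[ \chi_t=\chi(\tau/t),\qquad u_t=\chi_tu,\qquad h_t(x)=\frac{\int_0^xe^{u_t}}{\int_0^1e^{u_t}} . \]
The function $u_t$ vanishes near $0$ and $1$, and $(h_t)$ is a continuous path in $\Diff$. As $t\to\infty$, we have $e^{u_t}\to D\varphi$ pointwise on $(0,1)$, and $e^{u_t}\le1+D\varphi$. By dominated convergence, $h_t\to\varphi$ uniformly. Moreover
\[ u_t\circ f-u_t-v=(\chi_t\circ f-1)\,v+(\chi_t\circ f-\chi_t)\,u . \]
In absolute value, the first term is at most $\sup_{|\tau|\ge t-1}|v|$ and the second is at most $\frac1t\max_{|\tau|\le2t+1}|u|$. Both bounds tend to $0$, the second by \eqref{e.ces}. Hence, uniformly,
\[ \log D(h_tfh_t^{-1})\circ h_t=\log Df+u_t\circ f-u_t\longrightarrow\log Dg\circ\varphi . \]
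Since $\log Dg\circ h_t$ has the same uniform limit, $h_tfh_t^{-1}\to g$.\qed

\section{Isotopies by conjugacy from semi-conjugacies}\label{s.smooth}

\subsection{Statement of the result}

Throughout this section, $f\in\Diff$ has no hyperbolic fixed point in $(0,1)$.

\begin{defi}
An \emph{admissible semi-conjugacy} from $f$ to $g\in\Diff$ is a non-decreasing map $\varphi\colon[0,1]\to[0,1]$, possibly discontinuous, which fixes $0$ and $1$ and satisfies:
\begin{itemize}
\item[(S1)] $\varphi\circ f=g\circ\varphi$;
\item[(S2)] $Dg\circ\varphi=Df$ on $\Fix(f)$;
\item[(S3)] $g$ fixes every point outside the image of $\varphi$.
\end{itemize}
\end{defi}

\begin{theo}\label{t.path}
Let $(g_t)_{t\in[0,1)}$ be a continuous path in $\Diff$ converging to $g$. Suppose that there are admissible semi-conjugacies $\varphi_t$ from $f$ to $g_t$ which depend continuously on $t\in[0,1)$ for the uniform norm. Then there is an isotopy by conjugacy from $f$ to $g$.
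\end{theo}

Given $g$ and $\varphi$, we split the error in \eqref{e.main} into two parts. For $h\in\Diff$, let
\[ E_1(h)=\Big\|\frac{D(h\circ f)}{Dh}-Dg\circ\varphi\Big\|,\qquad
E_2(h)=\sup_{0\le r\le1}\big\|Dg\circ\big((1-r)\varphi+rh\big)-Dg\circ\varphi\big\| . \]
We say that $h$ is \emph{$\varepsilon$-adapted} to $(g,\varphi)$ if both numbers are less than $\varepsilon$. In that case $\|D(hfh^{-1})-Dg\|<2\varepsilon$.

\begin{prop}\label{p.smooth}
If $\varphi$ is an admissible semi-conjugacy from $f$ to $g$, then for every $\varepsilon>0$ some $h\in\Diff$ is $\varepsilon$-adapted to $(g,\varphi)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t.path} from Proposition~\ref{p.smooth}]
The diffeomorphisms that are $\varepsilon$-adapted to a given pair form a convex set. Indeed, let $h$ be a convex combination of $h'$ and $h''$. At each point $x$, the ratio $D(h\circ f)/Dh$ lies between the corresponding ratios for $h'$ and $h''$. Also, the segment from $\varphi(x)$ to $h(x)$ lies in the union of the segments from $\varphi(x)$ to $h'(x)$ and to $h''(x)$.

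For $h\in\Diff$, let $O_h$ be the set of $t\in[0,1)$ such that $h$ is $(1-t)$-adapted to $(g_t,\varphi_t)$. It is open, because $E_1(h)$ and $E_2(h)$ depend continuously on $(g_t,\varphi_t)$. By Proposition~\ref{p.smooth}, these sets cover $[0,1)$. Take a locally finite partition of unity $(\theta_h)$ subordinate to this cover, and put $h_t=\sum_h\theta_h(t)\,h$. This is a continuous path in $\Diff$. By convexity, $h_t$ is $(1-t)$-adapted to $(g_t,\varphi_t)$, so $\|D(h_tfh_t^{-1})-Dg_t\|<2(1-t)$.
\end{proof}

\subsection{Smoothing a semi-conjugacy: proof of Proposition~\ref{p.smooth}}

The following lemma is the only dynamical estimate that we need.

\begin{lem}\label{l.growth}
Let $F\in\Diff$, and let $X\subset[0,1]$ be a segment with $F(X)\subset X$. Let $w\colon X\to(0,\infty)$ be continuous, with $w\le1$ on $X\cap\Fix(F)$. Then, for $0<\lambda<1$,
\[ \sum_{n\ge0}\lambda^n\max_X\prod_{i=0}^{n-1}w\circ F^i<\infty . \]
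\end{lem}

\begin{proof}
Fix $\kappa\in(1,1/\lambda)$. The compact set $\{w\ge\kappa\}$ contains no fixed point, so on it $|F-\id|\ge\delta$ for some $\delta>0$. Orbits are monotone, so each orbit visits this set at most $1/\delta$ times. The products are therefore bounded by a constant times $\kappa^n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.smooth}]
Let $\Omega$ be the interval obtained from $[0,1]$ by removing those endpoints that are hyperbolic for $f$. Fix $\lambda\in(0,1)$ with $(\lambda^{-1}-1)\|Dg\|<\varepsilon$.

\medskip\noindent\emph{Step 1: the measure $d\varphi$.}
Let $V_x=[\varphi(x^-),\varphi(x^+)]$, where $\varphi(0^-)=0$ and $\varphi(1^+)=1$. If $V_x$ is not a point, then $g=\id$ and $Dg=1$ on $V_x$ by (S3). In all cases,
\begin{equation}\label{e.const}
Dg\text{ is constant on }V_x .
\end{equation}
Thus $Dg\circ\varphi$ is continuous. By (S1) and the chain rule, so is $A_n=Dg^n\circ\varphi$ for every $n\in\Z$.

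Let $\psi(y)=\inf\{x:\varphi(x)\ge y\}$, and let $\mu$ be the image of Lebesgue measure under $\psi$. Then $\mu([0,x])=\varphi(x^+)$. At an atom $x$ of $\mu$ we have $Dg(\varphi(x))=1$, so (S2) gives $\mu(\Omega)=1$. We have $\psi\circ g=f\circ\psi$ by (S1). We also have $A_1\circ\psi=Dg$ by \eqref{e.const}, since $y\in V_{\psi(y)}$. So, for every continuous function $\xi$,
\begin{equation}\label{e.inv}
\int A_1\cdot\xi\circ f\,d\mu=\int_0^1Dg(y)\,\xi(\psi(g(y)))\,dy=\int\xi\,d\mu .
\end{equation}

\medskip\noindent\emph{Step 2: two series.}
Consider the positive invertible operators $L$ and $U$ of $C([0,1])$ whose powers are
\[ L^n\rho=\frac{Df^n}{A_n}\cdot\rho\circ f^n,\qquad U^n\xi=A_n\cdot\xi\circ f^n\qquad(n\in\Z). \]
A change of variables and \eqref{e.inv} give, respectively,
\begin{equation}\label{e.dual}
\int_0^1\xi\,L^n\rho\,dx=\int_0^1\rho\,U^{-n}\xi\,dx,\qquad\int U^n\xi\,d\mu=\int\xi\,d\mu .
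\end{equation}
Define
\[ P\rho=\sum_{n\in\Z}\lambda^{|n|}L^n\rho,\qquad Q\xi=\sum_{n\in\Z}\lambda^{|n|}U^n\xi . \]
The first series converges uniformly on $[0,1]$, and the second converges uniformly on compact subsets of $\Omega$. To see this, let $(F,G)$ be $(f,g)$ or $(f^{-1},g^{-1})$, and apply Lemma~\ref{l.growth} as follows.
\begin{itemize}
\item For $P$, take $X=[0,1]$ and $w=DF/(DG\circ\varphi)$. By (S2), $w=1$ on $\Fix(F)$.
\item For $Q$, take $w=DG\circ\varphi$, and let $X$ be $[0,1]$ minus an arbitrarily small neighbourhood of each endpoint at which $DF>1$. Then $F(X)\subset X$, and $w=DF\le1$ on $X\cap\Fix(F)$.
\end{itemize}
If $\rho>0$, then $P\rho>0$, and a shift of the index shows that $\lambda P\rho\le LP\rho\le\lambda^{-1}P\rho$. Let $h\in\Diff$ be the diffeomorphism whose derivative is proportional to $P\rho$. Then $D(h\circ f)/Dh=A_1\cdot LP\rho/P\rho$, whence
\begin{equation}\label{e.E1}
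E_1(h)\le(\lambda^{-1}-1)\|Dg\|<\varepsilon .
\end{equation}
It remains to choose $\rho$ so that $h$ is close to $\varphi$.

\medskip\noindent\emph{Step 3: $\mu$ lies in the weak-$*$ closure of the convex cone $\{P\rho\,dx:\rho>0\}$.}
Suppose not. By the Hahn--Banach theorem, there is $\xi\in C([0,1])$ such that
\[ \int\xi\,d\mu<0\le\int_0^1\xi\,P\rho\,dx \]
for all continuous $\rho>0$, hence for all continuous $\rho\ge0$. When $\rho$ has compact support in $\Omega$, the last integral equals $\int\rho\,Q\xi\,dx$ by \eqref{e.dual}. As $Q\xi$ is continuous on $\Omega$, it follows that $Q\xi\ge0$ on $\Omega$. Since $\int|U^n\xi|\,d\mu=\int|\xi|\,d\mu$, we may integrate term by term, and we get the contradiction
\[ 0\le\int_\Omega Q\xi\,d\mu=\sum_{n\in\Z}\lambda^{|n|}\int\xi\,d\mu<0 . \]

\medskip\noindent\emph{Step 4: conclusion.}
The weak-$*$ topology is metrizable on finite positive measures. So Step~3 gives, after normalization, a sequence $h_k\in\Diff$ satisfying \eqref{e.E1} and such that $Dh_k\,dx\to\mu$. In particular $h_k\to\varphi$ at every continuity point of $\varphi$.

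If $E_2(h_k)\ge\varepsilon$ for all $k$, there are points $x_k$, and points $y_k$ between $\varphi(x_k)$ and $h_k(x_k)$, with $|Dg(y_k)-Dg(\varphi(x_k))|\ge\varepsilon/2$. We may assume that $x_k\to x$. By monotonicity, all limit points of $\varphi(x_k)$ and of $h_k(x_k)$, hence of $y_k$, lie in $V_x$. This contradicts \eqref{e.const}. Therefore some $h_k$ is $\varepsilon$-adapted.
\end{proof}

\section{The general case: proof of Theorem~\ref{t.main}}\label{s.gen}

\subsection{Signatures}

A \emph{component} of $f$ is a connected component of $[0,1]\setminus\Fix(f)$.

\begin{defi}\label{d.sign}
Two points of $[0,1]\setminus\Fix(f)$ are equivalent if $f-\id$ does not take both a positive and a negative value on the segment joining them. The equivalence classes are the \emph{blocks} of $f$. The \emph{signature} of $f$ is the set of its blocks, ordered from left to right, each with the sign that $f-\id$ takes on it.
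\end{defi}

Each block is a union of components, and the convex hulls of the blocks are pairwise disjoint open intervals. Choosing one point in each block gives the description of the signature used in \cite{Fa}.

\begin{rema}\label{r.inj}
Between two distinct blocks of the same sign there is a block of the opposite sign. Hence any non-decreasing, sign-preserving map from one signature to another is an embedding. The same holds for such a map defined on a finite set of blocks whose signs alternate.
\end{rema}

\subsection{Necessary conditions}

Suppose that $h_nfh_n^{-1}\to g$. If $p$ is a parabolic fixed point of $f$, then every limit point of $h_n(p)$ is a parabolic fixed point of $g$. So $(f,g)$ is not exceptional, which proves the last assertion of the theorem.

Choose a point $y_c$ in each block $c\in C'$. Given a finite subset of $C'$, enlarge it to a finite set $\gamma$ whose signs alternate. For $n$ large and all $c\in\gamma$, the sign of $f-\id$ at $h_n^{-1}(y_c)$ is that of $c$. Send $c$ to the block of $f$ containing $h_n^{-1}(y_c)$. By Remark~\ref{r.inj}, this embeds $\gamma$ in $C$.

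Now let $(h_t)$ give an isotopy by conjugacy from $f$ to $g$, and let $c\in C'$. For all $t$ close enough to $1$, the sign of $f-\id$ at $h_t^{-1}(y_c)$ is that of $c$. By continuity, this point eventually stays in one block $\Phi(c)$. The map $\Phi\colon C'\to C$ is non-decreasing and preserves signs, so it is an embedding.

\subsection{Sufficient condition for an isotopy}

Assume that $(f,g)$ is not exceptional, and let $\Phi\colon C'\to C$ be an embedding. We construct the data required by Theorem~\ref{t.path}.

\medskip\noindent\emph{Step 1: matching intervals.}
There is a finite or countable family of pairs $(I_k,J_k)$, empty if $g=\id$, such that:
\begin{itemize}
\item[(a)] the $I_k$ are distinct components of $f$, and the $J_k$ are disjoint open subintervals of $(0,1)$, arranged in the same order as the $I_k$;
\item[(b)] $g=\id$ outside $\bigcup J_k$, and $\sigma_k\cdot(g-\id)\ge0$ on $J_k$, where $\sigma_k=\pm1$ is the sign of $f-\id$ on $I_k$;
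\item[(c)] each hyperbolic endpoint of $[0,1]$ is an endpoint of both $I_k$ and $J_k$ for some $k$.
\end{itemize}
Indeed, for $c\in C'$, let $J_c$ be the convex hull of $c$ and let $I_c$ be any component of $f$ in $\Phi(c)$. This gives (a) and (b). If $0$ is hyperbolic, then $f$ and $g$ each have a component starting at $0$, and these have the same sign. We then replace the leftmost $I_c$ by this component of $f$, which preserves (a) and (b). We do the same at $1$.

The two replacements conflict only if both endpoints are hyperbolic, $C'$ is a single block, and $f$ has an interior fixed point. In that case $g$ has an interior fixed point $q$, because the pair is not exceptional. We then match the first and last components of $f$ with $(0,q)$ and $(q,1)$.

\medskip\noindent\emph{Step 2: the path $g_t$.}
Write $J_k=(a_k,b_k)$. Let $\beta_k(y)=(y-a_k)^2(b_k-y)^2$ on $J_k$, and $\beta_k=0$ elsewhere. The $J_k$ are disjoint and $\|D\beta_k\|\le|J_k|/2$. So $\beta=\sum\sigma_k\beta_k$ is of class $C^1$, with $\|D\beta\|\le1/2$, and $\beta=D\beta=0$ outside $\bigcup J_k$. Put
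\[ g_t=g+(1-t)(\min Dg)\,\beta,\qquad 0\le t<1 . \]
This is a continuous path in $\Diff$ converging to $g$. Outside $\bigcup J_k$ we have $g_t=\id$ and $Dg_t=Dg$. On $J_k$ we have $\sigma_k\cdot(g_t-\id)>0$.

\medskip\noindent\emph{Step 3: the maps $\varphi_t$.}
Choose $x_k\in I_k$ and $y_k\in J_k$. On the segment from $x_k$ to $f(x_k)$, let $\varphi_t$ be the affine map sending these two points to $y_k$ and $g_t(y_k)$. The relation $\varphi_tf=g_t\varphi_t$ extends it to an increasing homeomorphism from $I_k$ onto $J_k$. Put $\varphi_t(1)=1$ and, for every other $x\notin\bigcup I_k$,
\[ \varphi_t(x)=\sup\{b_k: I_k\subset[0,x]\}\qquad(\sup\varnothing=0). \]

If $x\notin\bigcup I_k$, then by (a) each $J_k$ lies on the same side of $\varphi_t(x)$ as $I_k$ does of $x$. So $\varphi_t$ is non-decreasing, and for such $x$ we have $\varphi_t(x)\notin\bigcup J_k$. As $f$ preserves each $I_k$, we get $\varphi_t(f(x))=\varphi_t(x)=g_t(\varphi_t(x))$ at these points. This proves (S1). The image of $\varphi_t$ contains $\bigcup J_k$, which gives (S3).

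The map $\varphi_t$ fixes $0$ and $1$, where (S2) holds by hypothesis. If $p\in(0,1)$ is fixed by $f$, then $\varphi_t(p)$ lies outside $\bigcup J_k$, so it is fixed by $g$. By (c), it is not a hyperbolic endpoint. Hence $Dg_t(\varphi_t(p))=Dg(\varphi_t(p))=1=Df(p)$, and $\varphi_t$ is admissible.

Finally we check continuity in $t$. Outside $\bigcup I_k$, the map $\varphi_t$ does not depend on $t$. On each $I_k$ it depends continuously on $t$ pointwise, hence uniformly, being an increasing homeomorphism onto the fixed interval $J_k$. Moreover $|\varphi_t-\varphi_s|\le|J_k|$ on $I_k$, and only finitely many $|J_k|$ exceed a given positive number. So $t\mapsto\varphi_t$ is continuous for the uniform norm.

Theorem~\ref{t.path} now gives an isotopy by conjugacy from $f$ to $g$. This proves item~1.

\subsection{Sufficient condition for a sequence}

Assume that $(f,g)$ is not exceptional and that every finite subset of $C'$ embeds in $C$. Let $g_n$ be equal to $g$ on those components of $g$ that have length at least $1/n$ or end at a hyperbolic fixed point, and to the identity elsewhere. Since the interior fixed points of $g$ are parabolic, $g_n\in\Diff$, and $Dg_n=Dg$ on $\Fix(g)$. Each discarded component has length less than $1/n$, and $Dg=1$ at its ends. So $g_n\to g$ by uniform continuity of $Dg$.

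The pair $(f,g_n)$ satisfies the hypotheses of the theorem and is not exceptional. The signature of $g_n$ is finite. Choose a point in each of its blocks and take the block of $g$ containing that point. By Remark~\ref{r.inj}, this embeds the signature of $g_n$ in a finite subset of $C'$, hence in $C$. By item~1, each $g_n$ lies in the closure of the conjugacy class of $f$, and therefore so does $g$. This proves item~2 and completes the proof of Theorem~\ref{t.main}.\qed

\end{document}
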